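# The environment seen from the log-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local limit of the log-gamma polymer around a point of its path. The limit is an explicit stationary and ergodic measure on weights and bi-infinite paths. Convergence holds at each single time in the bulk, for point-to-point and semi-infinite polymers, in every interior direction and for every shape parameter. This identifies the limit of the environment process of the polymer random walk in random environment of Georgiou, Rassoul-Agha, Seppäläinen and Yilmaz, and disproves their conjecture about it. We also prove their conjecture that the walk localizes. The quenched one-point marginal of the polymer converges without rescaling, and the replica overlap converges to a closed expression in the trigamma function.

## 1. Introduction

A directed polymer in strong disorder runs through an atypical part of its environment. The free energy measures the gain from this selection, but does not describe what is selected. For geodesics, Hoffman asked whether the environment along the path has a limit. Bates [Ba] answered this for dense families of weight distributions, and Martin, Sly and Zhang [MSZ] found the limit for exponential last-passage percolation.

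At positive temperature the question appears in Georgiou, Rassoul-Agha, Seppäläinen and Yilmaz [GRSY]. They represented the semi-infinite log-gamma polymer as a random walk in random environment (RWRE), and found product-form invariant distributions $\mu^{\alpha,\beta}$ for the environment seen from the walk. From simulations they conjectured that the environment process converges to one of these, and that the quenched walk localizes [GRSY, Remark 8.3]. We settle both conjectures as part of a description of the polymer on the lattice scale.

(i) We construct an explicit family of ergodic invariant distributions for the environment process, indexed by a direction and a parameter $m\ge0$. The measures $\mu^{\alpha,\beta}$ are the case $m=1$.

(ii) The environment seen from the polymer converges in law to the member with $m=0$. No averaging over time is needed. The first conjecture is false for all parameter values.

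(iii) Two independent paths in the same environment are at distance of order one at any given time in the bulk. For Gamma($\rho$) weights and the direction with parameter $\lambda$, the probability that they are at the same site converges to

$$
\mathcal O(\lambda,\rho)=1-\frac{2\lambda(\rho-\lambda)}{\rho}+\frac{2(\rho-1)}{\rho\,\bigl(\Psi_1(\lambda)+\Psi_1(\rho-\lambda)\bigr)}>0. \tag{1.1}
$$

The walk also localizes under each of the invariant distributions, which proves the second conjecture.

The closest earlier result is [MSZ], whose proof goes through second class particles in TASEP. Comets and Nguyen [CN] proved localization for log-gamma polymers with boundary weights that make the quenched marginal exactly the exponential of a random walk. Das and Zhu [DZ] proved pointwise localization for the continuum polymer. Neither paper treats the environment process. We know of no earlier closed formula like (1.1) for a lattice polymer.

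Our invariant measures are relatives of the shock measures of [DJLS, DS]. Reweighted pairs of log-gamma walks also describe stationary measures on a strip [BCY], and the recursion (3.1) below is a discrete form of the Matsumoto–Yor transform [MY]. The comparison with two Busemann functions in nearby directions comes from the proofs that bi-infinite paths do not exist [BBS, BS]. There it bounds the probability of visiting a site. Here we use it to dominate the whole local law, and ergodicity turns this domination into convergence.

All results are for gamma weights. We do not solve the problem for general weights, and we do not classify all invariant distributions.

### Organization of the paper

- Section 2. The polymer, the RWRE and the quoted facts about Busemann functions.
- Section 3. Construction of the stationary distributions.
- Section 4. Their ergodicity.
- Section 5. Convergence of the environment seen from the polymer.
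- Section 6. The overlap formula and localization.
- Appendix. An entropy lemma and a bound on transversal fluctuations.

### Notation and conventions

Let $\mathbb N=\{1,2,\dots\}$, $\mathbb Z_+=\{0,1,\dots\}$ and $e=e_1+e_2$. Inequalities in $\mathbb Z^2$ are coordinatewise, and $|x|$ is the supremum norm. We write $x\preceq y$ if $x_1\le y_1$ and $x_2\ge y_2$, so that $y$ is southeast of $x$. The level of $x$ is $x_1+x_2$. Paths have steps $e_1,e_2$, and down-right paths have steps $e_1,-e_2$. Translations are denoted by $T_x$.

For $s\ge0$ put $\gamma_s(dx)=x^{s-1}e^{-x}dx$ on $(0,\infty)$. For $s>0$ its normalization is Gamma($s$), while $\gamma_0$ has infinite mass. The trigamma function is $\Psi_1=(\log\Gamma)''$.

## 2. The polymer and its random walk in random environment

Fix $\rho>0$. Under $\mathbb P$ the weights $(w_x)_{x\in\mathbb Z^2}$ are i.i.d. Gamma($\rho$). Let $Z_{u,v}$ be the sum, over paths from $u$ to $v$, of the product of $w_x^{-1}$ along the path, with both endpoints included. The corresponding probability measure on paths is $Q_{u,v}$. Exchanging the tails of two paths that must meet gives

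$$
Z_{y,v'}Z_{y',v}\le Z_{y,v}Z_{y',v'}\qquad\text{for } y\preceq y',\ v\preceq v'. \tag{2.1}
$$

A *forward solution* $F$ and a *backward solution* $G$ are positive functions with

$$
w_xF(x)=F(x+e_1)+F(x+e_2),\qquad w_xG(x)=G(x-e_1)+G(x-e_2).
$$

A forward solution defines a walk with transitions $\pi(x,x+e_i)=F(x+e_i)/(w_xF(x))$. Its law from $y$ is $P^F_y$, and

$$
P^F_y(X\text{ visits }x)=Z_{y,x}\,w_xF(x)/F(y). \tag{2.2}
$$

Given that it visits $x$, its path up to $x$ has law $Q_{y,x}$. A backward solution defines a backward walk in the same way.

The *ratios* of $F$ are $\eta_x=F(x)/F(x-e_1)$ and $\zeta_x=F(x)/F(x-e_2)$. Those of $G$ are $G(x-e_i)/G(x)$. Put $\xi_x=\eta_x+\zeta_x$ and

$$
\Phi(x,y,z)=\Bigl(\frac{zx}{x+y},\ \frac{zy}{x+y},\ x+y\Bigr).
$$

In the coordinates $(x+y,\,x/(x+y),\,z)$ this map swaps the first and third entries. Hence it is an involution, and

$$
\Phi\ \text{ preserves }\ \gamma_s\otimes\gamma_t\otimes\gamma_{s+t}\qquad(s,t\ge0,\ s+t>0). \tag{2.3}
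$$

The forward equation reads $(\eta_x,\zeta_x,w_{x-e})=\Phi(\eta_{x-e_2},\zeta_{x-e_1},\xi_x)$. This is the north-east induction of [GRSY], where $w$ is called $\check\xi$.

Let $\omega$ consist of the weights and the ratios of $F$ in $\mathbb Z_+^2$. It is determined by $\eta_i:=\eta_{ie_1}$, $\zeta_j:=\zeta_{je_2}$ and $\xi_{(i,j)}$, for $i,j\in\mathbb N$. The *polymer RWRE* is the walk $P^\omega=P^F_0$, and its *environment process* is the Markov chain $T_{X_n}\omega$.

Let $\nu^{a,b}$ be the law of $\omega$ when these variables are independent, with $\eta_i\sim$ Gamma($a$), $\zeta_j\sim$ Gamma($b$) and $\xi_x\sim$ Gamma($\rho$). The invariant measure $\mu^{\alpha,\beta}$ of [GRSY] is $\nu^{\alpha,\beta}$ with $\alpha+\beta=\rho-1$. Their first conjecture is that, for $\rho>1$, the chain started from $\nu^{\lambda,\rho-\lambda}$ converges to one of these.

For $0<\lambda<\rho$ the characteristic direction is

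$$
\mathbf u_\lambda=\frac{(\Psi_1(\rho-\lambda),\ \Psi_1(\lambda))}{\Psi_1(\lambda)+\Psi_1(\rho-\lambda)}.
$$

Its first coordinate is a smooth bijection from $(0,\rho)$ to $(0,1)$ with positive derivative. We quote two facts.

**(B1)** [GRSY, Theorem 4.1 and Section 3; Se, Theorem 3.3]. There are forward solutions $F^\lambda$ such that $Z_{x,v_n}/Z_{y,v_n}\to F^\lambda(x)/F^\lambda(y)$ a.s. whenever $|v_n|\to\infty$ in direction $\mathbf u_\lambda$. The environment of $F^\lambda$ has law $\nu^{\lambda,\rho-\lambda}$. Its ratios along any down-right path are independent, Gamma($\lambda$) on horizontal edges and Gamma($\rho-\lambda$) on vertical edges. The ratio $\eta^\lambda_x$ is nondecreasing in $\lambda$, and $\zeta_x^\lambda$ is nonincreasing.

**(B2)** For $\lambda<\lambda'$, the families $\{\eta^{\lambda'}_{(i,0)}:i\le0\}$ and $\{\eta^{\lambda}_{(i,0)}:i\ge1\}$ are independent. This is immediate from the queueing description of the joint law in [BFS, Section 4]. See also [BS], and [Sh, Theorem 2.1] for a more general statement.

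Reflection through the origin gives backward solutions $G^\lambda$ with the reflected properties. We write $P^\lambda_y$ for the walk of $F^\lambda$. This is the semi-infinite polymer.

## 3. Stationary distributions for the environment

Fix $a,b>0$ with $m=\rho-a-b\ge0$. Take independent random variables

$$
A_i\sim\text{Gamma}(a),\quad \bar A_i\sim\text{Gamma}(a+m),\quad B_i\sim\text{Gamma}(b),\quad \bar B_i\sim\text{Gamma}(b+m)\qquad(i\ge0),
$$

together with $\xi_x\sim$ Gamma($\rho$) for $x\in\mathbb N^2$, $s\sim$ Gamma($m+1$), and $U$ uniform on $(0,1)$. Put $g_0=sU$ and $g_0'=s(1-U)$. Reweight the joint law by

$$
\frac1{g_0+A_0}+\frac1{g_0'+B_0}
$$

and normalize. Then define

$$
g_{i+1}=\frac{\bar A_i\,g_i}{g_i+A_i},\quad \eta_{i+1}=\frac{\bar A_iA_i}{g_i+A_i},\qquad
g'_{i+1}=\frac{\bar B_i\,g'_i}{g'_i+B_i},\quad \zeta_{i+1}=\frac{\bar B_iB_i}{g'_i+B_i}. \tag{3.1}
$$

Call the resulting law of the environment $\widehat\nu^{a,b}$.

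**Theorem 3.1.** *The measure $\widehat\nu^{a,b}$ is invariant and ergodic for the environment process. If $m>0$ it is equivalent to $\nu^{a,b}$. If $m=1$ it equals $\nu^{a,b}=\mu^{a,b}$.*

In particular, for $m>0$ the empirical measure of the chain started from $\nu^{a,b}$ converges almost surely to $\widehat\nu^{a,b}$. So the product initial data that lead to $\mu^{\alpha,\beta}$ have $a+b=\rho-1$, whereas the polymer has $a+b=\rho$.

We obtain $\widehat\nu^{a,b}$ as a marginal of a measure on weights and bi-infinite paths. Ergodicity is proved in Section 4, and the other claims are proved here.

### 3.1. A translation-invariant measure

A *configuration* consists of positive weights $w$, a forward solution $F$, a backward solution $G$, and positive functions $\Sigma,\Sigma'$ on $\mathbb Z^2$ with

$$
\Sigma_x-\Sigma_{x+e_1}=G(x-e_2)F(x),\qquad \Sigma_{x+e_2}-\Sigma_x=G(x-e_1)F(x),\qquad \Sigma_x+\Sigma_x'=Z, \tag{3.2}
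$$

where $Z$ does not depend on $x$. We identify $(F,G,\Sigma,\Sigma')$ with $(cF,c'G,cc'\Sigma,cc'\Sigma')$ for $c,c'>0$.

One may think of $G(y)F(x)$ as the mass of paths through the edge $(y,x)$. Then $\Sigma_x$ and $\Sigma'_x$ are the masses that pass southeast and northwest of the point $x-e/2$. Define

$$
q(x)=\frac{w_xG(x)F(x)}Z,\qquad g_x=\frac{G(x-e)F(x)}{\Sigma_x},\qquad g'_x=\frac{G(x-e)F(x)}{\Sigma'_x}.
$$

By (3.2),

$$
\frac1{g_x}=\frac{G(x-e_2)}{G(x-e)}\Bigl(1+\frac{\eta_{x+e_1}}{g_{x+e_1}}\Bigr). \tag{3.3}
$$

For a rectangle $\Lambda=\{x:p\le x\le p'\}$, let $\partial^-\Lambda$ be the down-right path from $(p_1-1,p_2')$ through $p-e$ to $(p_1',p_2-1)$. Let $\partial^+\Lambda$ be the down-right path from $\mathrm{nw}=(p_1,p_2'+1)$ through $p'+e$ to $\mathrm{se}=(p_1'+1,p_2)$. The *coordinates* of $\Lambda$ are:

- the weights in $\Lambda$;
- the ratios of $G$ along $\partial^-\Lambda$ and of $F$ along $\partial^+\Lambda$;
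- the two numbers $g_{\rm se}$ and $g'_{\rm nw}$.

They can take arbitrary positive values. They determine $F$ and $G$ in $\Lambda$, and $\Sigma,\Sigma'$ on $\{p\le x\le p'+e\}$.

For a finite path $\tau$, write $\tau^-$ and $\tau^+$ for its first and last vertices, and $W(\tau)$ for the product of $w_x^{-1}$ over its other vertices. A *crossing* of $\Lambda$ is a path that enters $\Lambda$ at its first step and leaves at its last step. Then

$$
Z=\Sigma_{\rm se}+\Sigma'_{\rm nw}+\sum_{\text{crossings }\tau}G(\tau^-)W(\tau)F(\tau^+). \tag{3.4}
$$

Start with the product measure on the coordinates that has Gamma($\rho$) weights, Gamma($a+m$) horizontal ratios, Gamma($b+m$) vertical ratios, and the factor $\gamma_m$ for each of $g_{\rm se}$ and $g'_{\rm nw}$. Let $\mathbf M_\Lambda$ be this measure multiplied by

$$
\Bigl(\frac{\Gamma(a+m)}{\Gamma(a)}\Bigr)^{\text{width}}\Bigl(\frac{\Gamma(b+m)}{\Gamma(b)}\Bigr)^{\text{height}}\Bigl(\frac{Z}{G(p-e)F(p'+e)}\Bigr)^m. \tag{3.5}
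$$

Width and height count columns and rows. For $m=0$ the factor (3.5) equals $1$.

**Lemma 3.2.** *If $\Lambda\subset\Lambda'$, then $\mathbf M_{\Lambda'}$ projects to $\mathbf M_\Lambda$.*

*Proof.* The definition is symmetric under reflection through the origin, which exchanges $F$ with $G$ and $\Sigma$ with $\Sigma'$. It is also symmetric under transposition, which exchanges $a$ with $b$ and $\Sigma$ with $\Sigma'$. So it suffices to add one column on the right.

Let $\eta$ be the new ratio of $F$ on top of that column. The factor (3.5) is multiplied by $\eta^{-m}\Gamma(a+m)/\Gamma(a)$, which changes the law of $\eta$ to Gamma($a$).

Apply $\Phi$ down the new column, with shapes $(a,b+m,\rho)$. By (2.3), the vertical ratios on the right side of $\partial^+\Lambda$ are i.i.d. Gamma($b+m$). Independently of them, $\eta_{{\rm se}+e_1}$ is Gamma($a$).

Finally let $\eta'\sim$ Gamma($a+m$) be the new ratio of $G$. By (3.3), $g_{\rm se}$ is the first component of $\Phi(g_{{\rm se}+e_1},\eta_{{\rm se}+e_1},\eta')$. By (2.3) with shapes $(m,a,a+m)$, it has the measure $\gamma_m$. All other outputs of these maps have probability laws and integrate out. ∎

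The measures $q(0)\mathbf M_\Lambda$, for $\Lambda\ni0$, are finite by (3.8) below. Apply Kolmogorov's theorem to them and divide by $q(0)$. This gives a $\sigma$-finite measure $\mathbf M$ on configurations with marginals $\mathbf M_\Lambda$. It is invariant under translations and under the reflection.

Write $g_i=g_{ie_1}$, $g'_j=g'_{je_2}$, $\eta'_i=G(i-1,-1)/G(i,-1)$ and $\zeta_j'=G(-1,j-1)/G(-1,j)$. By (3.3) and its transpose we can define $A_i,\bar A_i,B_j,\bar B_j$ by

$$
(g_i,A_i,\bar A_i)=\Phi(g_{i+1},\eta_{i+1},\eta_i'),\qquad (g'_j,B_j,\bar B_j)=\Phi(g'_{j+1},\zeta_{j+1},\zeta_j').
$$

Since $\Phi$ is an involution, (3.1) holds. Put $\mathbf R=(1/g_0+1/g_0')^{-m}\,\mathbf M$.

**Lemma 3.3.** *Under $\mathbf R$ the following hold.*

(a) *The variables $g_0,g_0'$, $(A_i,\bar A_i,B_i,\bar B_i)_{i\ge0}$ and $(\xi_x)_{x\in\mathbb N^2}$ have a product measure. Each of $g_0,g'_0$ has the factor $\gamma_m$, and the others have the gamma laws listed at the start of the section.*

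(b) *For $K\ge0$, let $\mathcal G_K$ be generated by $g_K,g_K'$, by $(\eta_i,\zeta_i)_{i>K}$, and by the weights and the ratios of $G$ in $(-\mathbb Z_+^2)\setminus\{0\}$. The joint measure of $(\xi_{\mathbb N^2},(\eta_i,\zeta_i)_{i\le K})$ and $\mathcal G_K$ is a product, whose first factor is the corresponding marginal of $\nu^{a,b}$.*

*Proof.* Take $\Lambda$ with $p\le0$ and $p'+e=Le$, where $L>K$. Since $Z=(1/g_0+1/g_0')G(-e)F(0)$, under $\mathbf R$ the last factor of (3.5) becomes

$$
\Bigl(\frac{G(-e)}{G(p-e)}\Bigr)^m\Bigl(\frac{F(Le_2)}{F(Le)}\Bigr)^m\Bigl(\frac{F(0)}{F(Le_2)}\Bigr)^m .
$$

The middle factor lowers to $a$ the shapes of the $L$ top ratios between $Le_2$ and $Le$. Apply $\Phi$ at the sites of $[0,L-1]^2$, starting from the northeast corner. This replaces the weights in that square, and the ratios on its top and right, by independent variables $\xi_x\sim$ Gamma($\rho$), $\eta_i\sim$ Gamma($a$) and $\zeta_j\sim$ Gamma($b+m$). The third factor then lowers the shape of each $\zeta_j$ to $b$.

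The remaining coordinates have not been touched, and the first factor is a function of them. They determine $g_L,g_L'$ and the weights and ratios of $G$ in $\Lambda\setminus\mathbb Z_+^2$. Together with $(\eta_i,\zeta_i)_{K<i\le L}$ they determine $g_K,g'_K$. Letting $\Lambda$ increase to $\mathbb Z^2$ proves (b).

For $p=0$ the constants cancel, and the remaining coordinates are $g_L,g'_L$ and $(\eta_i',\zeta_i')_{0\le i<L}$. Applying (2.3) for $i=L-1,\dots,0$ proves (a). ∎

### 3.2. Adding the path

Since $\eta'_0=g_0+A_0$ and $\zeta_0'=g_0'+B_0$,

$$
q(0)=\frac{1/\eta_0'+1/\zeta_0'}{1/g_0+1/g_0'}. \tag{3.6}
$$

By Lemma 3.3(a), the measure $q(0)\mathbf M$ therefore gives $(g_0,g'_0)$ the density

$$
(g_0+g_0')^{m-1}e^{-g_0-g_0'}\Bigl(\frac1{g_0+A_0}+\frac1{g_0'+B_0}\Bigr) \tag{3.7}
$$

relative to Lebesgue measure and the gamma laws of the other variables. Substitute $g_0=sU$, $g'_0=s(1-U)$, and use $1/x=\int_0^\infty e^{-tx}dt$. The total mass is

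$$
\kappa=\Gamma(m+1)\int_0^\infty\bigl[(1+t)^{-a}+(1+t)^{-b}\bigr]\int_0^1\frac{dU}{(1+tU)^{m+1}}\,dt<\infty. \tag{3.8}
$$

For $m=0$ this gives $\kappa=\Psi_1(a)+\Psi_1(b)$.

Define the probability measure $\mathbf Q=\mathbf Q^{a,b}$ as follows. Sample a configuration from $\kappa^{-1}q(0)\mathbf M$. Then sample a path $(X_j)_{j\in\mathbb Z}$ with $X_0=0$ by running the forward walk of $F$ and, independently, the backward walk of $G$.

If $0$ is an interior vertex of a finite path $\sigma$, then telescoping the transition probabilities gives

$$
\mathbf Q(A,\ X\supset\sigma)=\kappa^{-1}\int_A p_\sigma\,d\mathbf M,\qquad p_\sigma=\frac{G(\sigma^-)W(\sigma)F(\sigma^+)}Z, \tag{3.9}
$$

for every set $A$ of configurations. The function $p_\sigma$ does not distinguish any interior vertex of $\sigma$, and $\mathbf M$ is translation invariant. Hence $\mathbf Q$ is invariant under the shift $S$ that translates the configuration and the path by $X_1$ and reindexes the path.

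By (3.7), $\omega$ has law $\widehat\nu^{a,b}$ under $\mathbf Q$. Given $\omega$, the forward path has law $P^\omega$. This proves invariance in Theorem 3.1.

For $m>0$, the measure $\mathbf R$ is finite, and its normalization gives $\omega$ the law $\nu^{a,b}$ by Lemma 3.3(b). This proves equivalence. For $m=1$, (3.6) gives $q(0)\mathbf M=(1/\eta_0'+1/\zeta_0')\mathbf R$. The density here is independent of $\omega$, so $\widehat\nu^{a,b}=\nu^{a,b}$.

## 4. Ergodicity

**Theorem 4.1.** *Under $\mathbf Q^{a,b}$, the pair $(w,X)$ is ergodic for the shift $S$.*

We first record two consequences of the entropy lemma in the Appendix (Lemma A.1). For every finite path $\sigma$ that starts at $0$,

$$
Q_{0,X_n}(X\supset\sigma)\to P^F_0(X\supset\sigma)\qquad\text{in $\mathbf Q$-probability}. \tag{4.1}
$$

So $\omega$ is almost surely a function of $(w,X)$, and Theorem 4.1 completes the proof of Theorem 3.1.

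Next, apply Lemma A.1 to one step. It says that the laws at level $n$ of $P^F_0$ and $P^F_{e_i}$ merge in total variation. Their distance is monotone in $n$, and $\mathbf M$ is translation invariant. Hence $\mathbf M$-a.e., for all $y\in\mathbb Z^2$,

$$
\sum_{x\text{ on level }n}\bigl|P^F_y(X\text{ visits }x)-P^F_0(X\text{ visits }x)\bigr|\to0. \tag{4.2}
$$

**Lemma 4.2.** *Under $\mathbf M$, the tail $\sigma$-algebra of $(\eta_i,\zeta_i)_{i\ge1}$ is trivial. Moreover, $\sum_{y\text{ on level }0}q(y)=1$ almost everywhere.*

*Proof.* Only null sets matter. So in Lemma 3.3(a) we may replace each $\gamma_m$ by an equivalent probability measure. Then $(g_i)$ and $(g_i')$ are independent Markov chains. With $\Pi_n=\prod_{i<n}A_i/\bar A_i$, (3.1) gives

$$
\frac1{\Pi_ng_n}=\frac1{g_0}+\sum_{i<n}\frac1{A_i\Pi_i}. \tag{4.3}
$$

The random walk $\log\Pi_n$ has nonpositive drift, so $\Pi_i\le1$ infinitely often. Since $A_i$ is independent of the past, the sum in (4.3) diverges a.s.

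Run two copies of the chain with the same variables from two different starting points. By (4.3) their ratio tends to $1$. The next step of each copy is $\bar A_n$ times $g_n/(g_n+A_n)$, and $\bar A_n$ has a density. So the two laws merge in total variation. The same holds for $(g_i')$, and hence for the pair.

The variables $(\eta_i,\zeta_i)_{i>K}$ are functions of $(g_K,g'_K)$ and of later driving variables. Consequently the conditional probability of a tail event, given everything up to any fixed time, is constant. The martingale convergence theorem gives triviality.

For the second claim, (3.1) gives $\Sigma_{(i+1)e_1}/\Sigma_{ie_1}=A_i/(g_i+A_i)$. So $\Sigma_{ne_1}/\Sigma_0=\Pi_ng_n/g_0\to0$, and likewise $\Sigma'_{ne_2}\to0$. By (3.2), $Zq(y)=\Sigma_{y+e_2}-\Sigma_{y+e_1}$. The sum of $q(i,-i)$ over $|i|\le K$ telescopes, and it is between $1-(\Sigma_{(K+1)e_1}+\Sigma'_{(K+1)e_2})/Z$ and $1$. ∎

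*Proof of Theorem 4.1.* We first check that the path turns infinitely often. The events "step $j$ is $e_2$ and all later steps are $e_1$" are disjoint and equally likely, so they are null. Thus $P^F_{e_2}(\text{all steps are }e_1)=0$ a.e. By translation invariance of $\mathbf M$, the same holds from every site. By symmetry, both coordinates of $X_n$ tend to $\pm\infty$ as $n\to\pm\infty$.

Let $h$ be a bounded $S$-invariant function of $(w,X)$. Approximate it in $L^1$ by local functions and shift these far forward. This shows that $h$ is a.s. a function of the forward path and the weights in $\mathbb Z_+^2$. Shifting backward, $h$ is also a function of the backward path and the weights in $(-\mathbb Z_+^2)\setminus\{0\}$.

Given the configuration, the two halves of the path are independent. So $h$ is a.s. equal to a function $H$ of the configuration. Averaging the first representation over the path shows that $H$ is a function of $\omega$. Averaging the second shows that $H$ is $\mathcal G_K$-measurable for every $K$.

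By Lemma 3.3(b), $H$ is then unchanged, up to null sets, when $\xi_{\mathbb N^2}$ and $(\eta_i,\zeta_i)_{i\le K}$ are integrated out. So it is a function of $(\eta_i,\zeta_i)_{i>K}$ for every $K$. By Lemma 4.2 it is constant. ∎

## 5. Limit of the environment seen from the polymer

Fix $0<\lambda<\rho$. In this section $\mathbf Q=\mathbf Q^{\lambda,\rho-\lambda}$, so that $m=0$. We treat two polymers together.

- *Point-to-point.* The quenched measure is $Q=Q_{0,v}$, where $v=v_n$ is on level $n$ and $v_n/n\to\mathbf u_\lambda$. The time $k=k_n$ satisfies $N:=k\wedge(n-k)\to\infty$.
- *Semi-infinite.* The quenched measure is $Q=P_0^\lambda$, and $k=N=n$.

Let $\mathbf Q_n$ be the law under $\mathbb EQ$ of $\bigl(T_{X_k}w,\ (X_{k+j}-X_k)_j\bigr)$. The path is extended arbitrarily beyond its endpoints.

**Theorem 5.1.**

(a) *In both cases, $\mathbf Q_n$ converges weakly to the law of $(w,X)$ under $\mathbf Q$.*

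(b) *The environment process of the polymer RWRE started from $\nu^{\lambda,\rho-\lambda}$ converges weakly to $\widehat\nu^{\lambda,\rho-\lambda}$.*

**Corollary 5.2.** *Let $\varphi$ be a bounded continuous local function of the weights and the path. In both cases, its average over the first $n$ sites of the polymer converges to $E^{\mathbf Q}\varphi$ in $L^1(\mathbb EQ)$.*

*Proof.* Up to an error $O(M/n)$, the average is an average of averages over windows of $M$ steps. By Theorem 5.1, the mean absolute deviation of a window average from $E^{\mathbf Q}\varphi$ converges to its value under $\mathbf Q$, uniformly over windows in the bulk. That value tends to $0$ as $M\to\infty$, by Theorem 4.1. ∎

To prove the theorem we show that every limit point of $\mathbf Q_n$ is $S$-invariant and absolutely continuous with respect to $\mathbf Q$.

In the point-to-point case, define $\lambda_n$ by $\mathbf u_{\lambda_n}=v/n$, and put $F^*=Z_{\cdot,v}$. In the semi-infinite case, put $\lambda_n=\lambda$ and $F^*=F^\lambda$. In both cases put $G^*=Z_{0,\cdot}$ and $z=k\mathbf u_{\lambda_n}$.

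**Lemma 5.3.** *For each $\delta>0$ there is $r$ such that the following hold for all large $R$, and then all large $n$. Put $\varepsilon=RN^{-1/3}$, $F^\pm=F^{\lambda_n\pm\varepsilon}$ and $G^\pm=G^{\lambda_n\pm\varepsilon}$.*

(a) $\mathbb EQ\{|X_k-z|>rN^{2/3}\}\le\delta$.

(b) *With probability at least $1-\delta$, for all $y\preceq y'$ within distance $(r+2)N^{2/3}$ of $z$,*

$$
\frac{F^-(y')}{2F^-(y)}\le\frac{F^*(y')}{F^*(y)}\le\frac{2F^+(y')}{F^+(y)},\qquad
\frac{G^+(y')}{2G^+(y)}\le\frac{G^*(y')}{G^*(y)}\le\frac{2G^-(y')}{G^-(y)}. \tag{5.1}
$$

*Proof.* Changing the parameter by $\varepsilon$ moves the characteristic line by a distance of order $\varepsilon j$ in $j$ steps. For $j\ge N/2$ this is at least $cRj^{2/3}$. By Lemma A.2, the walk fluctuates only on the scale $j^{2/3}$.

(a) The semi-infinite case is Lemma A.2. In the point-to-point case we may assume $k=N$, by reflection. Let $\lambda'=\lambda_n+R_0N^{-1/3}$ with $R_0$ large. By the observation above and Markov's inequality, $P_0^{\lambda'}(X_n\succeq v)\ge1/2$ with probability close to $1$.

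Given $X_n=v'$, this walk has law $Q_{0,v'}$. By (2.1), for $v'\succeq v$ the point $X_k$ is stochastically further southeast under $Q_{0,v'}$ than under $Q_{0,v}$. So on that event,

$$
Q_{0,v}(X_k\succeq x)\le2P^{\lambda'}_0(X_k\succeq x)\qquad\text{for all $x$ on level $k$}.
$$

Lemma A.2 now bounds the deviation to the southeast. The other side is symmetric.

(b) For $F^*=F^\lambda$, use the monotonicity in (B1). Let $F^*=Z_{\cdot,v}$, and let $E$ be the event that a walk meets level $n$ at a point $\preceq v$. By (2.2) and (2.1),

$$
F^-(y')P^{F^-}_{y'}(E)=\sum_{v'\preceq v}Z_{y',v'}w_{v'}F^-(v')\le\frac{Z_{y',v}}{Z_{y,v}}\sum_{v'\preceq v}Z_{y,v'}w_{v'}F^-(v')\le\frac{Z_{y',v}}{Z_{y,v}}F^-(y),
$$

where $v'$ runs over level $n$.

Couple the walks so that they coalesce when they meet. This shows that $P^{F^-}_{y'}(E)$ is smallest when $y'$ is the southeast corner of the square under consideration. For large $R$, it is at least $1/2$ there with probability at least $1-\delta/4$, again by the observation above. This proves the first inequality in (5.1). The other three follow by transposition and reflection. ∎

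Regard the weights as elements of $[0,\infty]$, so that the state space is compact. In the semi-infinite case, also carry along the transition probabilities $\pi$ of $F^\lambda$, which lie in $[0,1]$.

**Lemma 5.4.** *Every limit point of $\mathbf Q_n$ is $S$-invariant.*

*Proof.* Consider the point-to-point case. The measure $\mathbf Q_n\circ S^{-1}$ is the law seen from level $k+1$ under $\mathbb EQ_{0,v}$. By translation invariance, $\mathbf Q_n$ is the law seen from level $k+1$ under $\mathbb EQ_{e_1,v+e_1}$.

Fix $L$. It suffices to compare the quenched laws of the positions $(y,y')$ on levels $k+1-L$ and $k+1+L$, because the conditional laws in between agree. The likelihood ratio is proportional to

$$
\frac{Z_{e_1,y}}{Z_{0,y}}\cdot\frac{Z_{y',v+e_1}}{Z_{y',v}}.
$$

By Lemma 5.3(a), both laws are concentrated on pairs within distance $N^{3/4}$ of $z$. By (2.1) each factor is monotone on this window. By (B1) and its reflection, the quotient of the two extreme values of each factor tends to $1$ in probability. So the total variation distance tends to $0$ in probability.

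In the semi-infinite case, compare $P^\lambda_0$ with $P^\lambda_{e_1}$ in the same way. Only the first factor appears. ∎

An *$L$-passage* is a finite path through $0$ whose first step enters row $-L$ from below and whose last step leaves row $L$ upward. For fixed $L$, the events $E_\sigma=\{X\supset\sigma\}$ of different $L$-passages are disjoint. The essential point in the next lemma is that $C$ does not depend on $L$.

**Lemma 5.5.** *For each $\delta>0$ there is $C<\infty$ with the following property. Let $L\ge1$, and let $\mathcal S$ be a finite set of $L$-passages. Let $0\le\varphi\le1$ be a continuous function of the weights in $[-L,L]^2$ and of $(X_j)_{|j|\le L}$. Then*

$$
\limsup_{n\to\infty}\sum_{\sigma\in\mathcal S}\int_{E_\sigma}\varphi\,d\mathbf Q_n\le C\int\varphi\,d\mathbf Q+2\delta .
$$

*Proof.* Take $r,R,\varepsilon$ from Lemma 5.3. At a cost of $2\delta$, we restrict to the event (5.1) and to $X_k=x$ with $|x-z|\le rN^{2/3}$. Fix such an $x$ and a passage $\sigma\in\mathcal S$, and move the origin to $x$.

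Choose $\Lambda=[-L',L']\times[-L,L]$, with $L'\ge L$, such that $\sigma$ is a crossing of $\Lambda$. On $E_\sigma$, $\varphi$ is a function $\varphi_\sigma$ of the weights in $\Lambda$.

*Step 1. An upper bound built from independent variables.* Extend $\partial^-\Lambda$ and $\partial^+\Lambda$ by horizontal rays at both ends, and call the resulting down-right paths $\mathcal C^-$ and $\mathcal C^+$. A path goes from $\mathcal C^-$ to $\mathcal C^+$ in exactly one of three ways:

- by a crossing of $\Lambda$;
- by a vertical edge between the two right rays;
- by a vertical edge between the two left rays.

Define $\hat G$ on $\mathcal C^-$ by $\hat G(\sigma^-)=1$, with the ratios of $G^+$ southeast of $\sigma^-$ and those of $G^-$ northwest of it. Define $\hat F$ on $\mathcal C^+$ by $\hat F(\sigma^+)=1$, with the ratios of $F^-$ southeast of $\sigma^+$ and those of $F^+$ northwest of it.

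Let $\hat Z_\ell$ be the sum of $\hat G(\tau^-)W(\tau)\hat F(\tau^+)$ over all crossings $\tau$ of $\Lambda$ and over the nearest $\ell$ vertical edges on each side. For an edge, $W=1$. Take $\ell=\lfloor N^{2/3}\rfloor$.

The events $\{X\supset\tau\}$ are disjoint, and their $Q$-probabilities are proportional to $G^*(\tau^-)W(\tau)F^*(\tau^+)$. So (5.1) gives, for large $n$,

$$
Q(X\supset\sigma)\le4W(\sigma)/\hat Z_\ell. \tag{5.2}
$$

We claim that the weights in $\Lambda$, the ratios of $\hat F$ and the ratios of $\hat G$ are all independent. The three families depend on disjoint sets of weights.

Northwest of $\sigma^+$, the path $\mathcal C^+$ is horizontal. Southeast of $\sigma^+$, the ratios of $F^-$ along $\mathcal C^+$ are functions of two things: its ratios on the horizontal ray to the right of $\sigma^+$, and the weights below that row. Indeed, the walk of $F^-$ a.s. reaches that row, by Lemma A.2, so (2.2) expresses $F^-$ in these terms. Hence (B2) shows that the two halves of $\hat F$ are independent. Independence within each half is (B1). Reflection gives the claim for $\hat G$.

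*Step 2. Removing the truncation.* Let $\Sigma_{\rm se}$ and $\Sigma'_{\rm nw}$ be the full sums over the right and the left vertical edges. Define $g_{\rm se}$ and $g'_{\rm nw}$ from these sums and from $\hat G,\hat F$ as in Section 3.1. Each of $1/g_{\rm se}$ and $1/g'_{\rm nw}$ has the form

$$
\frac1{\bar t_0}\sum_{i\ge0}\ \prod_{j=1}^i\frac{t_j}{\bar t_j},\qquad t_j\sim\text{Gamma}(\lambda_n-\varepsilon),\quad \bar t_j\sim\text{Gamma}(\lambda_n+\varepsilon), \tag{5.3}
$$

with independent variables. The series converges. Its law is the unique fixed point of $Y\mapsto(1+tY)/\bar t$, because this random affine map contracts on average. By (2.3) the fixed point is the reciprocal of a Gamma($2\varepsilon$) variable. So $g_{\rm se}$ and $g'_{\rm nw}$ are Gamma($2\varepsilon$).

The part $i\ge\ell$ of the sum in (5.3) equals $Y\prod_{j\le\ell}t_j/\bar t_j$, where $Y$ is independent of the product and $1/Y\sim\text{Beta}(2\varepsilon,\lambda_n-\varepsilon)$. Its moment of order $\varepsilon$ is

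$$
\frac{\Gamma(\varepsilon)\Gamma(\lambda_n+\varepsilon)}{\Gamma(2\varepsilon)\Gamma(\lambda_n)}\Bigl(\frac{\Gamma(\lambda_n)^2}{\Gamma(\lambda_n-\varepsilon)\Gamma(\lambda_n+\varepsilon)}\Bigr)^{\ell}\le3e^{-cR^2}
$$

for large $n$. Let $D$ be the event that this part is at most $1$ on both sides. Then $\mathbb P(D)\ge1/4$ if $R$ is large.

On $D$ we have $\hat Z_\infty\le2\hat Z_\ell$. Both $\mathbf 1_D$ and $1/\hat Z_\ell$ are decreasing functions of the quotients $t_j/\bar t_j$, $j\ge1$, and $D$ depends on nothing else. Harris's inequality, applied given the other variables, yields

$$
\mathbb E\bigl[\varphi_\sigma W(\sigma)/\hat Z_\ell\bigr]\le4\,\mathbb E\bigl[\mathbf 1_D\,\varphi_\sigma W(\sigma)/\hat Z_\ell\bigr]\le8\,\mathbb E\bigl[\varphi_\sigma W(\sigma)/\hat Z_\infty\bigr]. \tag{5.4}
$$

*Step 3. Identifying the bound.* We now have a full set of coordinates on $\Lambda$. By (3.4), $W(\sigma)/\hat Z_\infty$ is the function $p_\sigma$ of (3.9). The coordinates are independent. The shapes of the ratios converge to $\lambda$ or $\rho-\lambda$, and $g_{\rm se},g'_{\rm nw}$ each have law $\gamma_{2\varepsilon}/\Gamma(2\varepsilon)$. So $\Gamma(2\varepsilon)^2$ times their joint density converges pointwise to the density of $\mathbf M_\Lambda$.

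To pass to the limit, note that $p_\sigma\le1$. Also, $Z\ge(\Sigma_{\rm se}\Sigma'_{\rm nw})^{1/2}$ gives $p_\sigma\le J\,(g_{\rm se}g'_{\rm nw})^{1/2}$, where $J$ is a product of powers of the other coordinates. Thus

$$
p_\sigma\le J^{\theta}(g_{\rm se}g'_{\rm nw})^{\theta/2}\qquad\text{for all }0<\theta\le1.
$$

For small $\theta$, this bound times the supremum of the rescaled densities over large $n$ is integrable. By dominated convergence and (3.9),

$$
\Gamma(2\varepsilon)^2\,\mathbb E\bigl[\varphi_\sigma W(\sigma)/\hat Z_\infty\bigr]\to\kappa\int_{E_\sigma}\varphi\,d\mathbf Q. \tag{5.5}
$$

The left side does not depend on $x$. There are at most $2rN^{2/3}+1$ choices of $x$, and $\Gamma(2\varepsilon)^{-2}\sim4R^2N^{-2/3}$. Combining (5.2), (5.4) and (5.5), and summing over $x$ and $\sigma$, proves the lemma with $C=256\,rR^2\kappa$. ∎

*Proof of Theorem 5.1.* (a) Let $\mathbf Q'$ be a limit point. Let $\mathcal V$ be the set of paths with infinitely many $e_2$ steps in both time directions. In Lemma 5.5, pass to the limit and then let $\mathcal S$ increase to the set of all $L$-passages. This gives

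$$
\int_{\mathcal V}\varphi\,d\mathbf Q'\le C\int\varphi\,d\mathbf Q+2\delta
$$

for every continuous local function $0\le\varphi\le1$ of $(w,X)$. By approximation in $L^1(\mathbf Q+\mathbf Q')$, it holds for all such Borel functions. Since $\delta$ is arbitrary, $\mathbf Q'$ restricted to $\mathcal V$ is absolutely continuous with respect to $\mathbf Q$.

Transposition gives the same for paths with infinitely many $e_1$ steps in both directions. By Lemma 5.4 and Poincaré recurrence, the two sets together carry $\mathbf Q'$. So the law of $(w,X)$ under $\mathbf Q'$ is $S$-invariant and absolutely continuous with respect to an ergodic law. The two laws therefore coincide.

(b) Now let $\mathbf Q'$ be a limit point for the triple $(w,\pi,X)$ in the semi-infinite case. It is $S$-invariant, and its $(w,X)$-marginal is that of $\mathbf Q$. Two properties pass to the limit.

- Given $(w,\pi)$, the forward path is a Markov chain with transitions $\pi$.
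- The probability of a finite path from $0$, divided by the product of $w_x^{-1}$ along it, depends only on its endpoint.

So Lemma A.1 gives (4.1) under $\mathbf Q'$, with $P_0^F$ replaced by the chain with transitions $\pi$. The quenched probabilities of finite paths from $0$ are thus the same functions of $(w,X)$ under $\mathbf Q'$ as under $\mathbf Q$. They are positive, so they determine $\pi$ on $\mathbb Z_+^2$.

Finally, $\eta_{x+e_1}=w_x\pi(x,x+e_1)$ and $\zeta_{x+e_2}=w_x\pi(x,x+e_2)$. Hence $\omega$ has law $\widehat\nu^{\lambda,\rho-\lambda}$ under $\mathbf Q'$. ∎

## 6. Overlap and localization

We keep the setting of Section 5. Let $q_n(x)$ be the quenched probability that the polymer visits $x$. Sums over $x$ run over level $k$, and $y$ runs over level $0$.

**Theorem 6.1.** *For both the point-to-point and the semi-infinite polymer, the following hold.*

(a) *With $\mathcal O$ defined by (1.1),*

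$$
\mathbb E\sum_xq_n(x)^2\to E^{\mathbf Q}q(0)=\mathcal O(\lambda,\rho),\qquad E^{\mathbf Q}w_0=\rho-1+\mathcal O(\lambda,\rho). \tag{6.1}
$$

(b) *Under $\mathbb EQ$, the vector $(q_n(X_k+y))_y$ converges in law, in $\ell^1$, to the probability vector $(q(y))_y$ under $\mathbf Q$. In particular, the distance at time $k$ between two independent paths in the same environment is tight.*

**Corollary 6.2.** *For no $(\lambda,\rho)$ does the environment process started from $\nu^{\lambda,\rho-\lambda}$ converge to one of the measures $\mu^{\alpha,\beta}$.*

*Proof.* Under $\mu^{\alpha,\beta}$, the weight $w_0=\eta_1+\zeta_1$ has mean $\rho-1$. Under the limit in Theorem 5.1(b), its mean is larger by $E^{\mathbf Q}q(0)>0$. ∎

The conjectured limit thus misses the mean weight on the path by exactly the overlap. The next theorem covers all the invariant distributions, including $\mu^{\alpha,\beta}$.

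**Theorem 6.3.** *Let $\omega$ have law $\widehat\nu^{a,b}$, with $a+b\le\rho$. Then*

$$
E\sum_xP^\omega(X_n=x)^2\to E^{\mathbf Q^{a,b}}q(0)>0 .
$$

**Remark 6.4.** Take $\lambda=p\rho$ and let $\rho\to0$. Then (6.1) gives

$$
\rho^{-1}E^{\mathbf Q}w_0\to1-2c-\frac{2c^2}{1-2c},\qquad c=p(1-p).
$$

This agrees with the density at zero of the weight on a geodesic found in [MSZ]. On the diagonal, both equal $1/4$.

*Proof of Theorem 6.1(a).* Let $w\sim$ Gamma($\rho$) and $f=K/(K+w)$, with $K$ a constant. Then $wf'=-f(1-f)$, and integration by parts gives

$$
E[wf]=(\rho-1)Ef+Ef^2. \tag{6.2}
$$

As a function of $w_x$, the probability $q_n(x)$ has this form, with $K$ determined by the other weights. For the semi-infinite polymer this follows by passing to the limit in (B1). Summing (6.2) over $x$ gives

$$
\mathbb EE^Qw_{X_k}=\rho-1+\mathbb E\sum_xq_n(x)^2 .
$$

Since $q_n(x)$ decreases in $w_x$, we also have $\mathbb EE^Qw_{X_k}^2\le\mathbb Ew_0^2$. By uniform integrability and Theorem 5.1, the overlap converges to $E^{\mathbf Q}w_0-\rho+1$.

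Under $\mathbf M_{\{0\}}$, formula (3.4) shows that $q(0)$ has the same form as a function of $w_0$. So (6.2) gives $E^{\mathbf Q}w_0=\rho-1+E^{\mathbf Q}q(0)$.

It remains to compute $E^{\mathbf Q}w_0$. Put $a=\lambda$ and $b=\rho-\lambda$, so that $\kappa=\Psi_1(a)+\Psi_1(b)$. By (3.1),

$$
w_0=\frac{\bar A_0A_0}{g_0+A_0}+\frac{\bar B_0B_0}{g_0'+B_0}.
$$

Integrating against (3.7) gives

$$
\kappa\,(\rho-E^{\mathbf Q}w_0)=a(I_a+J_{a,b})+b(I_b+J_{b,a}), \tag{6.3}
$$

where, for independent $A\sim$ Gamma($a$) and $B\sim$ Gamma($b$),

$$
I_a=\iint\frac{g\,e^{-g-g'}}{g+g'}\,E\frac1{(g+A)^2}\,dg\,dg',\qquad
J_{a,b}=\iint\frac{g\,e^{-g-g'}}{g+g'}\,E\frac1{(g+A)(g'+B)}\,dg\,dg'.
$$

We use the representations

$$
e^{-g}E\frac1{g+A}=\int_1^\infty e^{-tg}t^{-a}\,dt,\qquad e^{-g}E\frac1{(g+A)^2}=\int_1^\infty e^{-tg}(t-1)t^{-a}\,dt,
$$

and the kernel

$$
\mathcal K(t,u)=\iint\frac{g\,e^{-tg-ug'}}{g+g'}\,dg\,dg'=\int_0^1\frac{U\,dU}{(tU+u(1-U))^2}.
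$$

It is homogeneous of degree $-2$, and

$$
\mathcal K(t,1)=\frac{\log t-1+1/t}{(t-1)^2}=-\frac d{dt}\,\frac{\log t}{t-1},\qquad \mathcal K(t,1)+\mathcal K(1,t)=\frac1t .
$$

Since $\int_1^\infty t^{-a}\frac{\log t}{t-1}\,dt=\Psi_1(a)$, we obtain

$$
I_a=\int_1^\infty(t-1)t^{-a}\mathcal K(t,1)\,dt=\Psi_1(a)-\frac1a,\qquad
H(a):=\int_1^\infty t^{-a}\mathcal K(t,1)\,dt=1+\frac1a-a\Psi_1(a).
$$

Next, $J_{a,b}=\int_1^\infty\!\int_1^\infty t^{-a}u^{-b}\mathcal K(t,u)\,dt\,du$. Split this integral along $t=u$ and use homogeneity:

$$
J_{a,b}=\frac1\rho\Bigl(H(a)+\frac1b-H(b)\Bigr)=\frac1\rho\Bigl(\frac1a-a\Psi_1(a)+b\Psi_1(b)\Bigr).
$$

The right side of (6.3) is therefore $\frac2\rho(ab\kappa+1-\rho)$. This gives (1.1). ∎

*Proof of Theorem 6.1(b).* For a pair $(w,X)$, let $q^l(y)=Q_{X_{-l},X_l}(\text{the path visits }y)$. This is a bounded continuous local function. Evaluated on the polymer seen from $X_k$, it is the quenched conditional probability of visiting $X_k+y$, given $X_{k-l}$ and $X_{k+l}$.

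For each fixed site, the quenched mean of this conditional probability is $q_n$. Expanding the square and using part (a) and Theorem 5.1,

$$
\mathbb EE^Q\sum_y\bigl(q^l(y)-q_n(X_k+y)\bigr)^2=\mathbb EE^Qq^l(0)-\mathbb E\sum_xq_n(x)^2\ \longrightarrow\ \Delta_l:=E^{\mathbf Q}\bigl[q^l(0)-q(0)\bigr].
$$

In particular $\Delta_l\ge0$.

By (2.2) and (4.2), $Z_{y,X_l}/Z_{0,X_l}\to F(y)/F(0)$ in $\mathbf Q$-probability. By reflection, $Z_{X_{-l},y}/Z_{X_{-l},0}\to G(y)/G(0)$. Hence $q^l(y)/q^l(0)\to q(y)/q(0)$ for each $y$.

Both vectors have total mass $1$, by Lemma 4.2. Summing over finitely many $y$ therefore shows that $(q^l(0)-q(0))^+\to0$ in probability. Together with $\Delta_l\ge0$, this gives $q^l(0)\to q(0)$ in $L^1$. So $\Delta_l\to0$, and $q^l(y)\to q(y)$ in probability for each $y$.

Letting $n\to\infty$ and then $l\to\infty$ proves convergence of the finite-dimensional distributions. The limit has total mass $1$, so the convergence holds in $\ell^1$. ∎

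*Proof of Theorem 6.3.* Work under $\mathbf Q^{a,b}$. The forward and backward equations give, for $x$ on level $n$,

$$
q(x)=\sum_yq(y)\,P^F_y(X\text{ visits }x).
$$

By Lemma 4.2 and (4.2), $\sum_x|q(x)-P^\omega(X_n=x)|\to0$ a.s. So the mean overlap differs by $o(1)$ from $E\,q(X_n)$. By stationarity this equals $E\,q(0)$. ∎

## Appendix: Auxiliary results

### A.1. An entropy lemma

This is the entropy argument of Kaimanovich and Vershik [KV]. See [BDKY] for its use in stationary random environments.

**Lemma A.1.** *Let $\mathcal E$ be a random environment on $\mathbb Z_+^2$ that includes transition probabilities for the steps $e_1,e_2$. Given $\mathcal E$, let $X$ be the corresponding chain from $0$. Suppose $T_{X_1}\mathcal E$ has the law of $\mathcal E$. Then for each $l$, the mean total variation distance between the laws of $(X_1,\dots,X_l)$ given $(\mathcal E,X_n)$ and given $\mathcal E$ tends to $0$ as $n\to\infty$.*

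*Proof.* Let $H_n\le\log(n+1)$ be the mean quenched entropy of $X_n$. By stationarity, the mean quenched mutual information of $(X_1,\dots,X_l)$ and $X_n$ is $H_n-H_{n-l}$. By the Markov property this is nonincreasing in $n$. Its sum over $n=l,2l,\dots,jl$ is at most $\log(jl+1)$, so it tends to $0$. Pinsker's inequality finishes the proof. ∎

### A.2. Transversal fluctuations

A bound of this type is [GRSY, Theorem 7.2], but we need uniformity in $\lambda$. We include the short proof by the method of Emrah, Janjigian and Seppäläinen [EJS], which Landon and Sosoe [LS] applied to polymers.

**Lemma A.2.** *For each compact $I\subset(0,\rho)$ there is $c>0$ such that, for all $t\ge1$,*

$$
\limsup_{j\to\infty}\ \sup_{\lambda\in I}\ \mathbb EP_0^\lambda\bigl\{|X_j-j\mathbf u_\lambda|\ge tj^{2/3}\bigr\}\le2e^{-ct^3}.
$$

*Proof.* By transposition it suffices to bound the deviation to the northwest. This is an event $\{X_j\preceq x-e_1\}$, with $x$ on level $j+1$. Define $\theta$ by $\mathbf u_\theta=x/(j+1)$, and put $s=(\lambda-\theta)/4$. Then $s$ is of exact order $tj^{-1/3}$.

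Let $Y^{\alpha,\beta}$ be the partition function from $0$ to $x$ with bulk weights $1/\xi$ and boundary weights $1/\eta_i$, $1/\zeta_i$, distributed as under $\nu^{\alpha,\beta}$. Couple these monotonically in $\alpha$ and $\beta$. Let $p^{\alpha,\beta}$ be the fraction of $Y^{\alpha,\beta}$ that comes from paths with first step $e_1$.

The RWRE is the competition interface of this polymer [GRSY, Lemma 2.2]. So the quenched probability of our event has the law of $p^{\lambda,\rho-\lambda}$.

Put $\Theta(u)=x_1\log\Gamma(u)-x_2\log\Gamma(\rho-u)$. For $\alpha,\beta\in(0,\rho)$,

$$
E\bigl[(Y^{\alpha,\beta})^{\alpha+\beta-\rho}\bigr]=e^{\Theta(\rho-\beta)-\Theta(\alpha)}. \tag{A.1}
$$

To see this, write $1/Y^{\alpha,\beta}$ as the product of the ratios up the vertical axis and then along the top row. The power in (A.1) changes the shape of the former to $\rho-\alpha$. After this change, the latter are i.i.d. Gamma($\alpha$), by (B1).

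The fraction $p^{\alpha,\beta}$ decreases in $\alpha$, and its numerator does not depend on $\beta$. So for $s\le1$,

$$
p^{\lambda,\rho-\lambda}\le\bigl(p^{\lambda-2s,\rho-\lambda}\bigr)^s\le\bigl(Y^{\lambda-2s,\rho-\lambda+4s}\big/\,Y^{\lambda-2s,\rho-\lambda}\bigr)^s .
$$

The Cauchy–Schwarz inequality and (A.1) give

$$
2\log Ep^{\lambda,\rho-\lambda}\le\Theta(\theta)-2\Theta(\theta+2s)+\Theta(\theta+4s).
$$

By the choice of $\theta$ we have $\Theta''(\theta)=0$, and $\Theta'''\le-c'j$ near $I$. The right side is thus at most $-c''js^3$, which is at most $-2ct^3$. ∎
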